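# Shear memory determines horizon shells on rotating extreme black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the memory left in geodesics that cross a null shell on a rotating extreme horizon. Bhattacharjee and Kumar computed this memory for extreme Reissner–Nordström black holes and left rotating four-dimensional black holes open. We obtain it exactly for extreme horizons with compact sections in four or more dimensions, and prove that rotation makes it rigid. The shear memory determines a supertranslation up to a constant, with no dipole ambiguity. In vacuum, with any cosmological constant, every nontrivial shell joining two rotating extreme horizons carries an impulsive gravitational wave, and this wave determines the stress tensor of the shell. The same holds for extreme Kerr–Newman. There the memory on an arbitrarily small patch fixes the shell on that patch, and an explicit balance law gives the energy of the shell from the two wave polarizations near one circle of latitude.

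## I. Introduction

Gravitational memory is the lasting change that a burst of radiation produces in a system of test particles. At null infinity it measures a Bondi–Metzner–Sachs (BMS) supertranslation, but it is blind to the harmonics $l\le1$ [1]. Related effects at black hole horizons have been studied perturbatively [2].

Horizon shells give an exact setting for such questions. Two spacetimes can be soldered along a horizon in infinitely many ways. The result is generally a layer of null matter together with an impulsive gravitational wave (IGW) [3,4]. Bhattacharjee and Kumar [5] found how a supertranslation of the extreme Reissner–Nordström (ERN) horizon is imprinted on crossing geodesics. They also showed that such a shell cannot consist of a wave alone. They proposed the extension to extreme Kerr as a problem.

Earlier studies cover the Schwarzschild and slowly rotating Kerr shells [4,6], the memory of null congruences [7], and the gluing of Kerr to a static interior [8]. Manzano and Mars derived the shell tensor for general null boundaries [9]. These works compute the shell from a given soldering. We ask the inverse question: how much of the shell can be recovered from its gravitational wave?

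On ERN the recovery is incomplete, because a dilation and three dipole supertranslations create matter with no wave. We prove that rotation removes this ambiguity.

- **Theorem 1** treats supertranslations of any rotating extreme horizon.
- **Theorem 2** treats all solderings of any two rotating extreme vacuum horizons, in every dimension from four upwards. It needs no explicit metric and assumes no symmetry besides the horizon Killing field.
- **Theorem 3** treats extreme Kerr–Newman, with explicit formulas.

To our knowledge these results are new. Their main inputs are the intrinsic rigidity theorem of Dunajski and Lucietti [10], the transverse equation of Li and Lucietti [11], and the theorem of Obata and Lelong-Ferrand [12].

Section II reviews the formalism. Sections III and IV compute the intrinsic properties of the shell and its memory. Section V proves the theorems, and Section VI discusses them. Three calculations are placed in appendices.

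## II. Horizon shells, IGW and soldering freedom

Let $\Sigma\cong\mathbb R\times S$ be a degenerate Killing horizon in a spacetime of dimension $m+2\ge4$. The section $S$ is compact, connected and without boundary, and all fields are smooth on each side. In Gaussian null coordinates,

$$ds^2=2\,dv\,dr+2r\,h_A\,dv\,dx^A+(q_{AB}+2r\chi_{AB})\,dx^Adx^B+O(r^2).\tag{2.1}$$

The generator is $n=\partial_v$. We write $\nabla$ for the connection of $q$, and a hat for the trace-free part. On $\Sigma$ the spacetime connection $\bar\nabla$ is

$$\bar\nabla_nn=0,\qquad \bar\nabla_An=-\tfrac12h_An,\qquad \bar\nabla_A\partial_B=\nabla_A\partial_B-\chi_{AB}\,n.\tag{2.2}$$

A soldering identifies two such horizons isometrically. It induces an isometry of their sections, which we use to identify the sections. The remaining freedom is $v_+=F(v,x)$ with $F_v>0$, where $v=v_-$.

The shell tensor $\gamma_{ab}$, which is twice the jump of the transverse curvature, is given by

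$$(\bar\nabla^+_X-\bar\nabla^-_X)Y=\tfrac12\gamma(X,Y)\,n$$

for $X,Y$ tangent to $\Sigma$. Apply (2.2) on the $+$ side to the basis $F_v\partial_{v_+}$, $\partial_A+F_A\partial_{v_+}$. This gives

$$\gamma_{vv}=\frac{2F_{vv}}{F_v},\qquad \gamma_{vA}=2\partial_A\log F_v-h^+_A+h^-_A,\qquad \gamma_{AB}=\frac{2}{F_v}\big(\mathcal D^+_{AB}F-\chi^+_{AB}\big)+2\chi^-_{AB},\tag{2.3}$$

where

$$\mathcal D_{AB}T=\nabla_A\nabla_BT-h_{(A}\nabla_{B)}T .$$

These formulas are a special case of those in [9]. The same computation shows that the cut $v=T(x)$ of a single horizon has data $(q,h,\chi-\mathcal DT)$.

The surface density, current and pressure are [3]

$$\mu=-\frac{q^{AB}\gamma_{AB}}{16\pi},\qquad J_A=\frac{\gamma_{vA}}{16\pi},\qquad p=-\frac{\gamma_{vv}}{16\pi}.$$

We call a shell *trivial* if $\gamma_{ab}=0$.

### A. Rotating horizons

We call a horizon *rotating* if

$$h_A=\Gamma^{-1}(K_A-\nabla_A\Gamma),\qquad \Gamma>0,\qquad K(\Gamma)=0,\tag{2.4}$$

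where $K$ is a Killing field of $q$ that does not vanish identically. The pair $(\Gamma,K)$ is unique up to a common constant factor.

The field equations force this form whenever $h$ is not a gradient. This is proved in [10] for vacuum in any dimension, and in [13] for four-dimensional Einstein–Maxwell theory, in both cases with any cosmological constant. See [14] for other matter.

## III. Intrinsic properties of rotating horizon shells

Associate with a function $T$ on $S$ the vector field

$$W=\Gamma\,\nabla T-T\,K .$$

Since $K$ is Killing, (2.4) gives

$$\Gamma\,\mathcal D_{AB}T=\nabla_{(A}W_{B)}.\tag{3.1}$$

The trace of this identity is Eq. (28) of [11]. We shall mainly use its trace-free part.

Take the same black hole on both sides and $F=\lambda v+T(x)$, with $\lambda>0$ constant. Then $p=J_A=0$ and

$$\gamma_{AB}=\frac{2}{\lambda\Gamma}\Big(\nabla_{(A}W_{B)}+(\lambda-1)\Gamma\chi_{AB}\Big).\tag{3.2}$$

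For $\lambda=\Gamma=1$ and $K=0$, this is the ERN result $\gamma_{AB}=2\nabla_A\nabla_BT$ of [5].

### A. Extreme Kerr–Newman

Let $M^2=a^2+Q^2$ and $b=M^2+a^2$. Appendix C gives

$$\Gamma=\frac{M^2+a^2\cos^2\theta}{b},\qquad q=b\Gamma\,d\theta^2+\frac{b\sin^2\theta}{\Gamma}\,d\phi^2,\qquad K=k\,\partial_\phi,\qquad k=\frac{2Ma}{b^2},$$

$$\chi_{AB}=\frac{M}{b\Gamma^2}\,q_{AB}-\frac{b}{2M}\,K_{(A}h_{B)}.\tag{3.3}$$

It follows that $\Gamma\operatorname{tr}\chi=2M/b$. The area is $4\pi b$, so the density and its $\Gamma$-weighted total, which we call the shell energy, are

$$\mu=\frac{1}{8\pi\lambda\Gamma}\Big(\frac{2M(1-\lambda)}{b}-\nabla\!\cdot W\Big),\qquad E=\int_S\Gamma\mu=M\Big(\frac1\lambda-1\Big).$$

Define $s$ by $\partial_s=\Gamma^{-1}\sin\theta\,\partial_\theta$. Then $q=P(ds^2+d\phi^2)$ with $P=b\sin^2\theta/\Gamma$. Put $G=\Gamma/P$, so that $W^s=GT_s$ and $W^\phi=GT_\phi-kT$.

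The two polarizations are $\gamma_+=(\gamma_{ss}-\gamma_{\phi\phi})/2P$ and $\gamma_\times=\gamma_{s\phi}/P$. Equation (3.2) gives

$$\begin{aligned}\lambda\Gamma\gamma_+&=(GT_s)_s-GT_{\phi\phi}+kT_\phi+(\lambda-1)\tfrac ab\,kP,\\ \lambda\Gamma\gamma_\times&=2GT_{s\phi}+G_sT_\phi-kT_s+(\lambda-1)\tfrac ab\,\Gamma_s .\end{aligned}\tag{3.4}$$

These expressions are exact in $a$, $\lambda$ and $T$.

## IV. Memory effect and the B-tensor

Let a timelike or null geodesic congruence cross $\Sigma$ with continuous tangent $u$, and put $\varepsilon=-g(u,n)>0$. For $X,Y$ tangent to $\Sigma$, the $B$-tensor is

$$B(X,Y)=g(Y,\bar\nabla_Xu)=X\big(g(u,Y)\big)-g(u,\bar\nabla_XY).$$

Only the last term jumps, so, as in [5,7],

$$[B](X,Y)=\tfrac12\varepsilon\,\gamma(X,Y).\tag{4.1}$$

### A. Timelike geodesics

Equation (4.1) is the kick in the relative velocity of neighbouring particles. Consider a supertranslation shell and a transverse separation $\xi^A$. A proper time $\tau$ after the crossing, the separation has acquired the extra term

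$$\delta\xi_A=\frac{\varepsilon\tau}{\Gamma}\,\nabla_{(A}W_{B)}\,\xi^B+O(\tau^2).$$

The particles therefore record the strain of the flow of $W$ on $S$. Frame dragging enters through the term $-TK$, so even an axisymmetric $T$ produces a cross polarization.

### B. Null geodesics

The screen of a null congruence is spanned by vectors $\partial_A+t_An$, and every $t_A$ occurs for some $u$. The jump in the shear is $\varepsilon/2$ times the trace-free part of

$$\gamma_{AB}+2t_{(A}\gamma_{B)v}+t_At_B\gamma_{vv}.$$

We call these jumps the *shear memory*. They are the tidal effect of the impulsive part of the Weyl tensor. A shell is *wave-free* if they all vanish, which is equivalent to

$$\gamma_{vv}=0,\qquad\gamma_{vA}=0,\qquad\hat\gamma_{AB}=0.\tag{4.2}$$

When $p=J_A=0$, any single congruence measures the whole shear memory $\hat\gamma_{AB}$.

On ERN we have $\chi=q/M$. By (3.2), the shell is then wave-free for every $\lambda$ and every $T$ with $l\le1$. The hypothesis of rotation in the next section therefore cannot be dropped.

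## V. B-memory determines the shell

### A. Supertranslations

**Theorem 1.** *On a rotating extreme horizon, $\hat{\mathcal D}T=0$ only if $T$ is constant. Hence the shear memory determines a supertranslation up to a constant.*

*Proof.* Suppose that $\hat{\mathcal D}T=0$ and $T$ is not constant. By (3.1), $W$ is a conformal Killing field.

*Step 1: two dilation points.* Let $x_1$ be a maximum of $T$ and $x_2$ a minimum, and put $T_i=T(x_i)$. The conformal Killing fields

$$W_i=W+T_iK=\Gamma\nabla T-(T-T_i)K$$

vanish at $x_i$. There $\nabla W_i=\Gamma\nabla\nabla T$ is symmetric, so it equals $c_iq$ for a number $c_i$.

We claim that $c_i\ne0$. Otherwise the quadratic Taylor term of $T$ at $x_i$ vanishes. The cubic term then vanishes too, because $x_i$ is an extremum. So $W_i$ has vanishing 2-jet at $x_i$, and hence $W_i\equiv0$. (For $m=2$, use the fact that a nonzero holomorphic vector field on a closed surface has at most two zeros, counted with multiplicity.) This gives $0=\int W_i\cdot\nabla T=\int\Gamma|\nabla T|^2$, a contradiction.

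*Step 2: the section is conformally round.* The divergence of a vector field at one of its zeros does not depend on the metric. So $W_1$ is not Killing for any metric conformal to $q$, and the conformal group is noncompact. A closed connected manifold with noncompact conformal group is conformal to the round sphere [12]; for $m=2$ this follows from uniformization. Conformal Killing fields are then bivectors of $\mathbb R^{m+1,1}$.

*Step 3: normal form.* In stereographic coordinates centred at $x_i$, the field $W_i$ is a nonzero dilation plus a special conformal term. Conjugation by a special conformal map removes the latter. Thus $W_i$ is a boost, that is, a simple bivector with a timelike plane $\Pi_i$.

The field $K=(W_1-W_2)/(T_1-T_2)$ generates a relatively compact group, so it annihilates a timelike vector. If $\Pi_1\cap\Pi_2=0$, its kernel would be the spacelike space $(\Pi_1+\Pi_2)^\perp$. Hence the two planes share a line.

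It follows that $K$ is a rotation in a spacelike plane of the Lorentzian 3-space $\Pi_1+\Pi_2$. Adding a constant to $T$ changes $W$ by a multiple of $K$. We may therefore choose an orthonormal basis, with $e_0$ timelike, in which $K$ and $W$ are nonzero multiples of $e_1\wedge e_2$ and $e_0\wedge e_1$ respectively.

*Step 4: contradiction.* Both fields are tangent to the 2-sphere defined by $e_0,\dots,e_3$. In Mercator coordinates on it,

$$K=k\,\partial_\phi,\qquad W=-w(\sinh s\cos\phi\,\partial_s+\cosh s\sin\phi\,\partial_\phi),\qquad kw\neq0 .$$

The induced metric is $P(s)(ds^2+d\phi^2)$, and $G=\Gamma/P$ depends only on $s$. The definition of $W$ becomes

$$GT_s=-w\sinh s\cos\phi,\qquad GT_\phi-kT=-w\cosh s\sin\phi .$$

The second equation has the unique periodic solution

$$T=\frac{w\cosh s}{G^2+k^2}\,(G\cos\phi+k\sin\phi).$$

By the first equation, the coefficient of $\sin\phi$ is independent of $s$. This coefficient is nonzero, so $T$ is discontinuous at the poles, a contradiction. ∎

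Theorem 1 also restricts general solderings.

**Lemma 1.** *A wave-free shell between rotating extreme horizons has $F=\lambda v+T(x)$ with $\lambda$ constant, and $h^+=h^-$.*

*Proof.* From $\gamma_{vv}=0$ we get $F=\alpha(x)v+T(x)$. The term linear in $v$ in $\hat\gamma_{AB}=0$ gives $\hat{\mathcal D}^+\alpha=0$, so $\alpha$ is constant by Theorem 1. Then $\gamma_{vA}=0$ gives $h^+=h^-$. ∎

### B. Arbitrary solderings in vacuum

Now let $R_{\mu\nu}=\Lambda g_{\mu\nu}$. Put

$$\ell=\log\Gamma,\qquad \ell_A=\nabla_A\ell,\qquad Z=K/\Gamma,\qquad y=|\nabla\ell|^2,\qquad z=|Z|^2,$$

so that $h_A=Z_A-\ell_A$. The horizon equation and its first integral, which follows from the contracted Bianchi identity, are [10]

$$R_{AB}=\tfrac12Z_AZ_B+\tfrac12\ell_A\ell_B+\nabla_A\nabla_B\ell+\Lambda q_{AB},\tag{5.1}$$

$$\Gamma(\Delta\ell+y-z+2\Lambda)=C_0=\text{const}.\tag{5.2}$$

Li and Lucietti [11, Eq. (22)] showed that $\chi$ satisfies the linear equation $L\chi=0$, where

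$$\begin{aligned}(L\sigma)_{AB}={}&-\tfrac12\nabla^2\sigma_{AB}+(\mathcal R\sigma)_{AB}+\tfrac32h^C\nabla_C\sigma_{AB}-h^C\nabla_{(A}\sigma_{B)C}+h_{(A}\nabla^C\sigma_{B)C}-\tfrac12|h|^2\sigma_{AB}\\&+\sigma_{C(A}\big(\nabla_{B)}h^C-\nabla^Ch_{B)}\big)+\tfrac12\big(\nabla_A\nabla_B-3h_{(A}\nabla_{B)}+h_Ah_B\big)\operatorname{tr}\sigma\end{aligned}\tag{5.3}$$

and $(\mathcal R\sigma)_{AB}=R_{(A}{}^C\sigma_{B)C}-R_{ACBD}\sigma^{CD}$. They also showed that $L\mathcal DT=0$ for every $T$, and that the solutions modulo those of the form $\mathcal DT$ make up a finite-dimensional space.

**Proposition.** *On a rotating extreme vacuum horizon, $L(\psi q)=0$ implies $\psi=0$.*

*Proof.* For $\sigma=\psi q$, equation (5.3) gives

$$\nabla_A\nabla_B\psi-3h_{(A}\nabla_{B)}\psi+h_Ah_B\psi=f\,q_{AB}\tag{5.4}$$

for some function $f$.

*Step 1: $K\psi=0$.* The operator $T\mapsto\nabla\cdot(\Gamma\nabla T-TK)$ is elliptic, and its adjoint annihilates only constants. Since $\int\Gamma K\psi=0$, there is a $T$ with $\operatorname{tr}\mathcal DT=mK\psi$.

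The operators $L$ and $\mathcal D$ commute with $\mathcal L_K$. So $(K\psi)q-\mathcal DT=-\hat{\mathcal D}T$ is a trace-free solution of $L\sigma=0$. Appendix A shows that such solutions are invariant under $K$. Hence $\hat{\mathcal D}(KT)=0$, and $KT$ is constant by Theorem 1.

It follows that $mK(K\psi)=\operatorname{tr}\mathcal D(KT)=0$. Therefore $\int(K\psi)^2=-\int\psi\,K(K\psi)=0$.

*Step 2: $\psi=C\,\Gamma^{-2/3}$.* Put $\omega_{AB}=\nabla_AK_B$. For any $K$-invariant function $j$ we have $K^B\nabla_A\nabla_Bj=-\omega_{AB}\nabla^Bj$. Combining this with (5.1) and the identity $\nabla^B\omega_{AB}=R_{AB}K^B$ gives

$$\nabla^B(\Gamma\omega_{AB})=\Gamma(\tfrac12z+\Lambda)K_A .$$

Thus $\Gamma\omega_{AB}\nabla^B\psi$ is divergence-free. Contracting (5.4) with $\Gamma K^B$ gives

$$-\Gamma\omega_{AB}\nabla^B\psi-|K|^2\big(\tfrac32\nabla_A\psi+\psi\ell_A\big)=\Gamma(f-z\psi)K_A .$$

The right side is also divergence-free, because its coefficient is $K$-invariant. Hence

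$$\nabla\cdot\Big(|K|^2\,\Gamma^{-2/3}\,\nabla(\Gamma^{2/3}\psi)\Big)=0 .$$

Multiply by $\Gamma^{2/3}\psi$ and integrate. Since $K\ne0$ on a dense set, $\Gamma^{2/3}\psi$ is a constant $C$.

*Step 3: $C=0$.* If $C\neq0$, substituting $\psi=Ce^{-2\ell/3}$ in (5.4) gives

$$\nabla_A\nabla_B\ell=-\tfrac56\ell_A\ell_B+\tfrac32Z_AZ_B+\nu\,q_{AB}\tag{5.5}$$

for some function $\nu$. Appendix B shows that (5.1), (5.2) and (5.5) are incompatible on a compact section. ∎

**Theorem 2.** *Consider shells joining rotating extreme horizons of solutions of $R_{\mu\nu}=\Lambda g_{\mu\nu}$, in any dimension $m+2\ge4$. The spacetimes on the two sides may differ.*

*(a) Every wave-free shell is trivial.*

*(b) Two shells with the same past side and the same shear memory have the same $\mu$, $J^A$ and $p$.*

*(c) There is a constant $c>0$, depending only on $(q,h)$, such that every shell with $F=\lambda v+T$ and $h^+=h^-=h$ obeys*

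$$\int_S|\hat\gamma|^2\ge c\int_S\mu^2 .$$

*Proof.* (a) By Lemma 1 and (2.3),

$$\gamma_{AB}=\frac2\lambda\big(\mathcal DT-\chi^++\lambda\chi^-\big)_{AB}.$$

Each term is annihilated by the same operator $L$, and $\gamma_{AB}$ is pure trace. The Proposition gives $\gamma_{AB}=0$.

(b) The difference of the two tensors $\gamma\otimes n$ is twice the difference of the two future connections. It therefore describes the shell that joins the two future horizons. That shell satisfies (4.2), so it is trivial by (a).

(c) Here $L\gamma=0$. So $\gamma=\mathcal DT'+\sigma$, where $T'$ has zero mean and $\sigma$ lies in a fixed finite-dimensional complement of the image of $\mathcal D$ in the solution space. Since $m\ge2$, the symbol of $\hat{\mathcal D}$ is injective. Hence

$$\|T'\|_{H^2}\le C'\big(\|\hat{\mathcal D}T'\|_{L^2}+\|T'\|_{L^2}\big).$$

If (c) failed, there would be a sequence with $\|T'\|_{H^2}+\|\sigma\|=1$ and $\hat\gamma\to0$ in $L^2$. By Rellich's lemma and this estimate, a subsequence would converge to a nonzero pair $(T',\sigma)$ with $\hat\gamma=0$. The limit is smooth by elliptic regularity.

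The Proposition then gives $\mathcal DT'+\sigma=0$, so $\sigma=0$ and $\mathcal DT'=0$. By Theorem 1, $T'=0$, a contradiction. ∎

### C. Extreme Kerr–Newman

**Theorem 3.** *Solder an extreme Kerr–Newman black hole with $a\ne0$ to itself.*

*(a) Let $F=\lambda v+T$, and let a bar denote the average over $\phi$. At every latitude $0<\theta<\pi$,*

$$k\Gamma\bar\gamma_++\partial_s\big(G\Gamma\bar\gamma_\times\big)=-\frac{6a^3\sin^2\theta}{Mb^3}\,E.\tag{5.6}$$

*In particular,*

$$E=-\frac{M^4}{6a^3}\Big(2a\,\bar\gamma_++M\,\partial_\theta\bar\gamma_\times\Big)\Big|_{\theta=\pi/2}.$$

*(b) Every wave-free shell is trivial.*

*(c) Suppose that two solderings $v_+=F_{1,2}(v,x)$, $x_+=x$ have the same shear memory on a connected open subset of $\Sigma$. Then $F_2-F_1$ is constant there, and the two shells agree there.*

*Proof.* (a) Average (3.4) over $\phi$ and form the left side of (5.6). The terms containing $T$ cancel, leaving

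$$-\frac{E}{M}\,\frac ab\,\big(k^2P+(G\Gamma_s)_s\big).$$

With $x=\cos\theta$ we have $\partial_s=-(P/b)\partial_x$. Therefore

$$k^2P+(G\Gamma_s)_s=P\Big(k^2+\frac{(\Gamma\Gamma_x)_x}{b^2}\Big)=\frac{6a^2P(M^2+a^2x^2)}{b^4}=\frac{6a^2\sin^2\theta}{b^2}.$$

This proves (5.6). At the equator $\Gamma=M^2/b$, $G=M^4/b^3$ and $\Gamma_s=G_s=0$, which gives the second formula.

(b) By Lemma 1, $F=\lambda v+T$, and the isometry identifying the sections preserves $h$. It then preserves $\Gamma$ and $K$, and by (3.3) also $\chi$. So (3.2) applies. Part (a) gives $E=0$, hence $\lambda=1$, and Theorem 1 makes $T$ constant.

(c) Composing one soldering with the inverse of the other gives a local wave-free soldering. By (2.3) it has locally the form $\lambda v+T$, with $\lambda$ constant and

$$\mathcal DT+(\lambda-1)\chi=f\,q$$

on an open subset of $S$. Take the divergence and commute derivatives. This expresses $\nabla f$ linearly in terms of $\nabla T$, $f$ and $\lambda-1$.

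Hence $(T,\nabla T,f,\lambda-1)$ is a parallel section of a real-analytic linear connection on $S^2$. A local parallel section of an analytic connection extends over a simply connected manifold (compare [15]). The extension is a global wave-free shell. By the proof of (b), $\lambda=1$ and $T$ is constant. ∎

## VI. Discussion

We have computed the memory of shells on rotating extreme horizons and shown that it can be inverted. The main points are as follows.

1. The supertranslation memory is the strain of the vector field $\Gamma\nabla T-TK$. Equations (3.3) and (3.4) supply the extreme Kerr case asked for in [5].

2. The $l=1$ ambiguity of memory at null infinity and on ERN disappears on every rotating extreme horizon.

3. The ERN supertranslation shells of [5] cannot carry a wave without matter. With rotation we find that, in vacuum and for Kerr–Newman, no shell can carry matter without a wave. The factor $a^{-3}$ in the balance law shows how the reconstruction degenerates in the static limit.

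4. The Proposition applies to $\chi$ itself. A cut of a rotating extreme vacuum horizon whose transverse null normal is shear-free must have $\chi=0$. So the horizon good cut equation, studied with complex cuts by Adamo and Newman [16], has no real global solution with nonzero transverse expansion.

Theorem 1 uses the field equations only through (2.4). Theorem 2 is proved only in vacuum, and the local statement only for Kerr–Newman. It would be interesting to extend Theorem 2 to general Einstein–Maxwell horizons, and to find its counterpart at nonzero surface gravity. We have not treated the off-horizon superrotations of [5].

## Appendix A: Trace-free solutions are invariant under K

Let $\sigma$ and $\sigma'$ be symmetric and trace-free. In $\int\Gamma^3\sigma'\cdot L\sigma$, integrate the first and fourth terms of (5.3) by parts.

The derivative of the weight in the first term combines with $\frac32h^C\nabla_C$ to give $\frac32Z^C\nabla_C$. The coefficient of $\sigma'^{AB}\sigma_B{}^C$ that is antisymmetric in $A,C$ is

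$$3\nabla_{[A}h_{C]}+3\ell_{[A}h_{C]}=3\Gamma^{-1}\nabla_AK_C .$$

Together these two contributions form a Lie derivative, and we obtain

$$\int\Gamma^3\sigma'\cdot L\sigma=\mathcal B(\sigma,\sigma')+\tfrac32\int\Gamma^2\,\sigma'\cdot\mathcal L_K\sigma ,$$

where

$$\begin{aligned}\mathcal B=\int\Gamma^3\Big[&\tfrac12\nabla\sigma\cdot\nabla\sigma'+\sigma'\cdot\mathcal R\sigma-\tfrac12|h|^2\sigma\cdot\sigma'+h^C\big(\sigma_{BC}\nabla_A\sigma'^{AB}+\sigma'_{BC}\nabla_A\sigma^{AB}\big)\\&+\big(\nabla_{(A}h_{C)}+3\ell_{(A}h_{C)}\big)\sigma'^{AB}\sigma_B{}^C\Big].\end{aligned}$$

The form $\mathcal B$ is symmetric and invariant under the flow of $K$, so $\mathcal B(\sigma,\mathcal L_K\sigma)=0$. If $L\sigma=0$, the choice $\sigma'=\mathcal L_K\sigma$ gives $\mathcal L_K\sigma=0$.

## Appendix B: Exclusion of Eq. (5.5)

Assume (5.1), (5.2) and (5.5). At a critical point of $\ell$ we have $K^B\nabla_A\nabla_B\ell=0$, so $(\nu+\frac32z)K=0$. There are two types of critical point.

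- **Type I:** $K\ne0$. The Hessian vanishes along $K$ and equals $-\frac32zq$ on $K^\perp$.
- **Type II:** $K=0$. The Hessian is $\nu q$.

A minimum of $\ell$ must be of type II.

**A local inequality.** Equation (5.2) and the trace of (5.5) give

$$\Delta\ell=C_0e^{-\ell}-y+z-2\Lambda,\qquad m\nu=C_0e^{-\ell}-\tfrac16y-\tfrac12z-2\Lambda.\tag{B1}$$

Near a type II point, let $\simeq$ denote equality up to second order in the distance from that point. Then $y\simeq z\simeq0$, $C_0e^{-\ell}\simeq m\nu+2\Lambda$ and $\nabla y\simeq2\nu\nabla\ell$. Differentiating (B1) gives

$$\nabla\Delta\ell\simeq-\big((m+2)\nu+2\Lambda\big)\nabla\ell+\nabla z,\qquad m\nabla\nu\simeq-\big((m+\tfrac13)\nu+2\Lambda\big)\nabla\ell-\tfrac12\nabla z .$$

We also have $\nabla\cdot Z=0$ and $Z^A\nabla_AZ=-\frac12\nabla z-z\nabla\ell$. So (5.5) and (5.1) give

$$\nabla^B\nabla_A\nabla_B\ell\simeq-\tfrac56(m+1)\nu\,\ell_A-\tfrac34\nabla_Az+\nabla_A\nu,\qquad R_{AB}\ell^B\simeq(\nu+\Lambda)\ell_A .$$

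Insert these in the Ricci identity $\nabla^B\nabla_A\nabla_B\ell=\nabla_A\Delta\ell+R_{AB}\ell^B$. The result is

$$\tfrac32(7m+2)\nabla z\simeq\big(\beta\nu+6(m-2)\Lambda\big)\nabla\ell,\qquad\beta=m^2-5m-2 .$$

Take the divergence at the point. There $\Delta\ell=m\nu$, and $\Delta z=2\Gamma^{-2}|\nabla K|^2>0$ because a nonzero Killing field cannot vanish together with its derivative. Hence every type II point satisfies

$$\nu\big(\beta\nu+6(m-2)\Lambda\big)>0.\tag{B2}$$

For $m=2$ this reads $-8\nu^2>0$, which is impossible. From now on let $m\ge3$.

**A type II maximum exists.** By (B2), type II points are nondegenerate minima or maxima. Near a type I point the Hessian has rank $m-1$, so the critical set there is exactly the orbit of $K$.

Thus $\ell$ is a Morse–Bott function. Its critical components are minimum points, maximum points and maximum circles. Every nonconstant gradient line runs from a minimum to a maximum component.

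Call the boundary of a small tubular neighbourhood of a component its link. All links are connected, since $m\ge3$. The gradient flow therefore identifies the link $S^{m-1}$ of a minimum with the link of one maximum component. The link of a circle is an $S^{m-2}$-bundle over $S^1$, which is not simply connected. So this maximum is a point of type II.

**The contradiction.** Let $\nu_1>0$ and $\nu_2<0$ be the values of $\nu$ at this minimum and maximum. By (B2),

$$\beta\nu_1>-6(m-2)\Lambda>\beta\nu_2 .$$

Hence $\beta>0$. Both $0$ and $-6(m-2)\Lambda/\beta$ then lie strictly between $\nu_2$ and $\nu_1$.

Since $3m(m-2)-\beta=2m^2-m+2>0$, we have $0<2/m<6(m-2)/\beta$. So $-2\Lambda/m$ also lies strictly between $\nu_2$ and $\nu_1$, that is,

$$m\nu_1+2\Lambda>0>m\nu_2+2\Lambda .$$

By (B1), these two numbers are values of $C_0/\Gamma$, which cannot change sign. This is the required contradiction.

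## Appendix C: Horizon data of extreme Kerr–Newman

Put $\varrho^2=R^2+a^2\cos^2\theta$ and $\vartheta=dv-a\sin^2\theta\,d\tilde\phi$. The metric in ingoing coordinates is

$$ds^2=-\frac{(R-M)^2}{\varrho^2}\vartheta^2+2\,dR\,\vartheta+\varrho^2d\theta^2+\frac{\sin^2\theta}{\varrho^2}\big(a\,dv-(R^2+a^2)d\tilde\phi\big)^2 .$$

Set $\phi=\tilde\phi-av/b$. To first order in $R-M$,

$$ds^2=2\Gamma\,dR\Big(dv-\frac b{2M}K_Adx^A\Big)+\varrho^2d\theta^2+\frac{(R^2+a^2)^2\sin^2\theta}{\varrho^2}\big(d\phi+k(R-M)dv\big)^2,$$

with $\Gamma$, $k$ and $K$ as in Section III A. Taking the inner product of (2.2) with $\partial_R$ at $R=M$ gives

$$\Gamma h_A=K_A-\nabla_A\Gamma,\qquad \Gamma\chi_{AB}=\tfrac12\partial_Rg_{AB}+\frac b{2M}K_{(A}\nabla_{B)}\Gamma .$$

Direct differentiation gives

$$\tfrac12\partial_Rg_{AB}=\frac{M}{b\Gamma}\,q_{AB}-\frac b{2M}K_AK_B ,$$

and (3.3) follows.

## References

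1. A. Strominger and A. Zhiboedov, arXiv:1411.5745.
2. L. Donnay, G. Giribet, H. A. González and A. Puhm, arXiv:1809.07266; M. Galoppo, R. Gaur and C. Harvey-Hawes, arXiv:2407.15289; A. Cipriani, L. Donnay, C. Heissenberg and L. Herres, arXiv:2612.02377.
3. C. Barrabès and W. Israel, Phys. Rev. D **43**, 1129 (1991).
4. M. Blau and M. O'Loughlin, *Horizon shells and BMS-like soldering transformations*, arXiv:1512.02858.
5. S. Bhattacharjee and S. Kumar, *Memory effect and BMS symmetries for extreme black holes*, arXiv:2003.09334.
6. S. Bhattacharjee and A. Bhattacharyya, *Soldering freedom and BMS-like transformations*, arXiv:1707.01112.
7. M. O'Loughlin and H. Demirchian, Phys. Rev. D **99**, 024031 (2019); S. Bhattacharjee, S. Kumar and A. Bhattacharyya, arXiv:1905.12905.
8. V. P. Frolov and A. V. Frolov, *"Hybrid" black holes*, arXiv:1412.8740.
9. M. Manzano and M. Mars, arXiv:2102.05987, arXiv:2205.08831 and arXiv:2309.14874.
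10. M. Dunajski and J. Lucietti, *Intrinsic rigidity of extremal horizons*, arXiv:2306.17512. For the invariance of $h$ with arbitrary $\Lambda$, see A. Colling, M. Dunajski, H. Kunduri and J. Lucietti, arXiv:2403.04117.
11. C. Li and J. Lucietti, *Transverse deformations of extreme horizons*, arXiv:1509.03469.
12. M. Obata, J. Differential Geom. **6**, 247 (1971); J. Lelong-Ferrand, Acad. Roy. Belg. Cl. Sci. Mém. **39**, no. 5 (1971).
13. A. Colling, D. Katona and J. Lucietti, *Rigidity of the extremal Kerr–Newman horizon*, arXiv:2406.07128.
14. A. Colling, *Symmetries of extremal horizons*, arXiv:2512.10200.
15. K. Nomizu, Ann. of Math. **72**, 105 (1960).
16. T. M. Adamo and E. T. Newman, *Vacuum non-expanding horizons and shear-free null geodesic congruences*, arXiv:0908.0751.
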